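\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ppo}{\mathcal{P}^+_{1}}
\newcommand{\Rect}{{\rm Rect}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\diam}{diam}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Geometric means and the truncated Laplacian]{Geometric means and the reversed Faber-Krahn inequality in rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Birindelli, Galise and Ishii on the principal eigenvalue and eigenfunction of the operator $\lambda_N(D^2u)$ in rectangles. The equation follows from one application of the chain rule, because the geometric mean is concave and homogeneous of degree one.
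\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $\Omega\subset\R^N$ be a bounded convex domain and let $\Ppo(X)=\lambda_N(X)$ be the largest eigenvalue of the symmetric matrix $X$. This note concerns the eigenvalue problem for the \emph{truncated Laplacian} $\Ppo$:
\begin{equation}\label{EP}
\left\{\begin{array}{rl}
\Ppo(D^2u)+\mu u=0 & \text{in }\Omega\\
u>0 & \text{in }\Omega\\
u=0 & \text{on }\partial\Omega.
\end{array}\right.
\end{equation}
In the spirit of Berestycki, Nirenberg and Varadhan \cite{BNV}, the principal eigenvalue is defined by
\begin{equation}\label{def}
\mu_1^+(\Omega)=\sup\left\{\nu\in\R\,:\,\exists\,\phi>0\text{ with }\Ppo(D^2\phi)+\nu\phi\leq0\text{ in }\Omega\right\}.
\end{equation}
Birindelli, Galise and Ishii proved that a principal eigenfunction exists if $\Omega$ is strictly convex, see \cite{BGI1,BGI3}. In \cite{BGI2} they solved \eqref{EP} explicitly in rectangles, and deduced that the Faber-Krahn inequality goes the wrong way there:
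\begin{quote}
\emph{For a fixed volume, $\mu_1^+$ is larger for the cube than for any other rectangle, and larger still for the ball.}
\end{quote}
Our purpose is to give a simpler proof of their main result, \cite[Theorem 4]{BGI2}, including the formula for the eigenfunction. It is restated below as Theorem \ref{main}.

\medskip
The proof in \cite{BGI2} starts from a product of powers of cosines with unknown exponents. The quadratic form of its Hessian is expanded and then reduced, by an ODE and two substitutions, to that of an auxiliary matrix. The exponents are fixed by a maximization problem. Finally an extremal direction is exhibited away from the coordinate hyperplanes, and these are reached by continuity.

Later Parini, Rossi and Salort \cite{PRS} proved that $\mu_1^+(\Omega)\leq\pi^2/\diam(\Omega)^2$, and hence the reversed Faber-Krahn inequality for all convex domains. They deduce this from the formula for rectangles, which they quote from \cite{BGI2}. The eigenvalue of a rectangle, taken alone, can also be found by comparison with the circumscribed ball and with long chords, two devices which appear in \cite[Section 3]{PRS}. That argument produces no eigenfunction, and we know of no proof of the whole theorem other than the original one.

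\medskip
We read the eigenfunction as a composition $u=G(c)$, where $G$ is a weighted geometric mean and $c=(c_1,\ldots,c_N)$ collects the eigenfunctions of the sides. The chain rule then gives
$$
D^2u+\mu uI=J\,D^2G(c)\,J,\qquad J=\diag(c_1',\ldots,c_N').
$$
The right-hand side is negative semidefinite because $G$ is concave, and it is singular because $G$ is homogeneous of degree one. So its largest eigenvalue is zero, and this is the equation. No power of a cosine is differentiated, no extremal direction is needed, and there are no exceptional points.

The function $u$ is the one discovered in \cite{BGI2}, and the tools are classical. In particular, geometric means of positive solutions are familiar from the linear theory, where they give the concavity of the principal eigenvalue in the zero order coefficient, see e.g. \cite{BNV}. What we add is the observation that, for $\Ppo$, homogeneity makes such a mean an exact solution.

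\medskip
Section \ref{prel} contains two standard facts, with their proofs. In Section \ref{efs} we prove the theorem and compare rectangles, cubes and balls. Section \ref{prod}, which is not needed for this, applies the same argument to other product domains.

\section{Preliminaries}\label{prel}

For a symmetric matrix $X$ we write $X\leq0$ if $X$ is negative semidefinite. Thus
\begin{equation}\label{criterion}
\Ppo(X)=0\quad\Longleftrightarrow\quad X\leq0\ \text{ and }\ \det X=0.
\end{equation}

\begin{lemma}\label{mean}
Let $\theta_1,\ldots,\theta_m$ be positive numbers with sum $1$, and let $G(s)=\prod_{i=1}^ms_i^{\theta_i}$ for $s\in(0,\infty)^m$. Then
$$
s_i\,\partial_iG(s)=\theta_iG(s),\qquad D^2G(s)\leq0,\qquad \det D^2G(s)=0.
$$
\end{lemma}

\begin{proof}
The first identity is immediate. The weighted inequality of arithmetic and geometric means gives $G(t)\leq G(s)\sum_i\theta_it_i/s_i$, with equality at $t=s$. So a linear function touches $G$ from above at $s$, and $D^2G(s)\leq0$. Since $G$ is homogeneous of degree one, $DG(\tau s)$ does not depend on $\tau>0$. Hence $D^2G(s)s=0$.
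\end{proof}

In \eqref{def} the function $\phi$ is lower semicontinuous and the inequality is meant in the viscosity sense: $\Ppo(D^2\psi(x_0))+\nu\phi(x_0)\leq0$ whenever a $C^2$ function $\psi$ touches $\phi$ from below at $x_0$. The usual touching argument shows that a solution of \eqref{EP} determines $\mu_1^+$.

\begin{lemma}\label{principal}
If $u\in C^2(\Omega)\cap C(\overline\Omega)$ solves \eqref{EP}, then $\mu=\mu_1^+(\Omega)$.
\end{lemma}

\begin{proof}
Taking $\phi=u$ gives $\mu\leq\mu_1^+(\Omega)$. Conversely, let $\nu$ and $\phi$ be as in \eqref{def}. We may assume $0\in\Omega$, so that for $\tau>1$ the closure of $\tau^{-1}\Omega$ is a compact subset of $\Omega$. On this set $u(\tau x)/\phi(x)$ is upper semicontinuous, and it vanishes on the boundary. It therefore has a maximum $a>0$ at an interior point $x_0$. Then $u(\tau x)/a$ touches $\phi$ from below at $x_0$, whence $(-\tau^2\mu+\nu)\phi(x_0)\leq0$. Letting $\tau\to1$ we get $\nu\leq\mu$.
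\end{proof}

\section{Construction of eigenfunctions}\label{efs}

\subsection{Rectangles} With the notation of \cite{BGI2}, for $R>0$ and $\alpha\in(0,\infty)^N$ let
$$
\Rect(\alpha)=\prod_{i=1}^N\left(-\alpha_i^{-1}R,\alpha_i^{-1}R\right).
$$

\begin{theorem}[Birindelli, Galise, Ishii]\label{main}
We have
\begin{equation}\label{value}
\mu_1^+(\Rect(\alpha))=\frac{1}{\alpha_1^{-2}+\ldots+\alpha_N^{-2}}\left(\frac{\pi}{2R}\right)^2,
\end{equation}
and a principal eigenfunction is
$$
u(x)=\prod_{i=1}^N\left(\cos\left(\frac{\pi}{2R}\alpha_ix_i\right)\right)^{\theta_i},
\qquad\theta_i=\frac{\alpha_i^{-2}}{\alpha_1^{-2}+\ldots+\alpha_N^{-2}}.
$$
\end{theorem}

In \cite{BGI2} the exponents are written as $1/(p_i+1)$ with $p_i>-1$, which corresponds to $p_i=\theta_i^{-1}-1$. For the cube all the exponents are equal to $1/N$.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mu$ be the right-hand side of \eqref{value}. Set $k_i=\frac{\pi\alpha_i}{2R}$ and $c_i=\cos(k_ix_i)$, so that
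$$
\theta_ik_i^2=\mu,\qquad c_i''=-k_i^2c_i,\qquad u=G(c_1,\ldots,c_N),
$$
with $G$ as in Lemma \ref{mean}. The function $u$ is smooth and positive in $\Rect(\alpha)$, and it vanishes continuously on the boundary. By the chain rule,
$$
\partial_{ij}u=c_i'\,\partial_{ij}G(c)\,c_j'+\delta_{ij}\,c_i''\,\partial_iG(c).
$$
Since $c_i''\,\partial_iG(c)=-k_i^2\theta_iu=-\mu u$ for every $i$, this reads
\begin{equation}\label{key}
D^2u+\mu uI=J\,D^2G(c)\,J,\qquad J=\diag(c_1',\ldots,c_N').
\end{equation}
By Lemma \ref{mean} the matrix $D^2G(c)$ is negative semidefinite and has determinant zero, so the same is true of $J\,D^2G(c)\,J$. By \eqref{criterion}, $\Ppo(D^2u)+\mu u=0$ at every point of $\Rect(\alpha)$. Lemma \ref{principal} gives $\mu=\mu_1^+(\Rect(\alpha))$.
\end{proof}

\begin{remark}
The auxiliary matrix of \cite{BGI2} has entries $M_{ij}=\delta_{ij}(p_i+1)-1$. One checks that $D^2G(s)=-G(s)\,SMS$ with $S=\diag(\theta_i/s_i)$. This explains why $M$ turns out to be positive semidefinite and singular.
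\end{remark}

\subsection{The reversed Faber-Krahn inequality} We now recover the comparisons made in \cite{BGI2}.

\begin{corollary}\label{FK}
Let $N\geq2$, and let $P$, $Q$ and $B$ be a rectangle, a cube and a ball of the same volume $V$. Then
$$
\mu_1^+(P)\leq\mu_1^+(Q)<\mu_1^+(B),
$$
and the first inequality is strict unless $P$ is a cube.
\end{corollary}

\begin{proof}
Formula \eqref{value} says that $\mu_1^+=\pi^2/\diam^2$ for rectangles. The same holds for the ball $B_\rho$. Indeed, let $k=\frac{\pi}{2\rho}$ and $w(x)=\cos(k|x|)$, which is smooth. For $0<r=|x|<\rho$ the eigenvalues of $D^2w$ are $-k^2\cos(kr)$ and $-k\sin(kr)/r$, and the first is the larger because $\tan(kr)\geq kr$. Also $D^2w(0)=-k^2I$. So $w$ solves \eqref{EP} with $\mu=k^2$, and Lemma \ref{principal} applies.

It remains to compare diameters. If $P$ has sides $\ell_1,\ldots,\ell_N$, then
$$
\diam(P)^2=\ell_1^2+\ldots+\ell_N^2\geq NV^{2/N}=\diam(Q)^2,
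$$
with equality only when the sides are equal. The ball circumscribed about $Q$ has diameter $\diam(Q)$ and volume larger than $V$, so $\diam(B)<\diam(Q)$.
\end{proof}

\section{Application: products of convex domains}\label{prod}

The sides of the rectangle may be replaced by any domains in which a smooth eigenfunction is known.

\begin{theorem}\label{product}
For $i=1,\ldots,m$ let $\Omega_i\subset\R^{N_i}$ be a bounded convex domain, and let $u_i\in C^2(\Omega_i)\cap C(\overline\Omega_i)$ solve \eqref{EP} in $\Omega_i$ with eigenvalue $\mu_i>0$. Then the principal eigenvalue $\mu$ of $\Omega_1\times\ldots\times\Omega_m$ is given by
\begin{equation}\label{harmonic}
\frac1\mu=\frac1{\mu_1}+\ldots+\frac1{\mu_m},
\end{equation}
and $u(x^1,\ldots,x^m)=\prod_{i=1}^mu_i(x^i)^{\mu/\mu_i}$ is a principal eigenfunction.
\end{theorem}

\begin{proof}
Define $\mu$ by \eqref{harmonic} and take $\theta_i=\mu/\mu_i$. Then $u=G(c)$ with $c=(u_1(x^1),\ldots,u_m(x^m))$. Let $J$ be the Jacobian matrix of $c$. Since $\mu_iu_i\,\partial_iG(c)=\mu u$, the chain rule gives
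$$
D^2u+\mu uI=J^{\mathsf T}D^2G(c)\,J+A,
$$
where $A$ is block diagonal with blocks $\partial_iG(c)\,(D^2u_i+\mu_iu_iI)$. By Lemma \ref{mean}, the first term on the right is negative semidefinite and has rank at most $m-1$. By \eqref{criterion}, $A\leq0$ and each of its blocks is singular, so $\dim\ker A\geq m$. The two terms thus have a common nonzero null vector, and their sum is negative semidefinite and singular. We conclude by \eqref{criterion} and Lemma \ref{principal}.
\end{proof}

For example, in the cylinder $\{|x'|<\rho,\ |x_N|<h\}$ we obtain
$$
\mu_1^+=\frac{\pi^2}{4(\rho^2+h^2)},\qquad
u(x)=\left(\cos\frac{\pi|x'|}{2\rho}\right)^{\frac{\rho^2}{\rho^2+h^2}}\left(\cos\frac{\pi x_N}{2h}\right)^{\frac{h^2}{\rho^2+h^2}}.
$$
This eigenvalue also follows from \cite[Section 3]{PRS}, but we have not seen the eigenfunction in the literature.

\begin{thebibliography}{9}

\bibitem{BNV} H. Berestycki, L. Nirenberg, S. R. S. Varadhan, \emph{The principal eigenvalue and maximum principle for second-order elliptic operators in general domains}, Comm. Pure Appl. Math. 47 (1994), 47--92.

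\bibitem{BGI1} I. Birindelli, G. Galise, H. Ishii, \emph{A family of degenerate elliptic operators: maximum principle and its consequences}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 35 (2018), 417--441.

\bibitem{BGI2} I. Birindelli, G. Galise, H. Ishii, \emph{Towards a reversed Faber-Krahn inequality for the truncated Laplacian}, Rev. Mat. Iberoam. 36 (2020), 723--740. Theorem numbers refer to arXiv:1803.07362.

\bibitem{BGI3} I. Birindelli, G. Galise, H. Ishii, \emph{Existence through convexity for the truncated Laplacians}, arXiv:1902.08822.

\bibitem{PRS} E. Parini, J. D. Rossi, A. Salort, \emph{Reverse Faber-Krahn inequality for a truncated Laplacian operator}, Publ. Mat. 66 (2022), 441--455; arXiv:2003.12107.

\end{thebibliography}

\end{document}
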